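\documentclass[12pt]{amsart}

\title{Self-Equivalences and Bordism without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,graphicx}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\calclayout
\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ml}{M\la \ell\ra}
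\newcommand{\Bl}{B\la \ell\ra}
\newcommand{\Eb}{\cE_\bullet}
\newcommand{\wOmega}{\widehat\Omega}
\newcommand{\OT}{\Omega^{\infty+n}T}
\newcommand{\wOT}{\wOmega^{\infty+n}T}
\newcommand{\hatid}{\widehat{\mathrm{id}}}
\DeclareMathOperator{\hofib}{hofib}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mock}{Mock}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand\nr[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{abstract}
Let $M$ be a closed, smooth or topological manifold of dimension $n\geq 4$.
We give a short proof of the theorem of Hambleton and S\"ozer that
self-equivalences of $M$ and normal bordism form a $(k+1)$-cartesian square.
The proof uses the Freudenthal suspension theorem and Poincar\'e duality, and
no surgery. It gives the whole of their range for unbased self-equivalences.
For based self-equivalences their statement needs a correction when
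$k\geq n$: we give a counterexample, and prove the statement in every case in
which it is true.
\end{abstract}

\maketitle

\section{Introduction}

A homotopy self-equivalence of a closed manifold $M$ has two accessible
invariants: the self-equivalence that it induces on a Postnikov section, and
its bordism class. Hambleton and Kreck \cite{HK} related these invariants for
oriented $4$-manifolds by a braid of exact sequences, and Pamuk
\cite{Pamuk1,Pamuk2} treated certain higher dimensional and non-orientable
manifolds. Hambleton and S\"ozer \cite{HS} obtained such braids in all
dimensions $n\geq4$ from a highly cartesian square of spaces. All of these
arguments use surgery on a bordism. In this paper we derive the square from
two connectivity estimates, and determine exactly when its based form holds.

\subsection{Self-equivalences and bordism}
Let $M$ be a closed, connected $n$-manifold with base point $x_0$, where
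$n\geq4$. Put $Y=BO$ if $M$ is smooth and $Y=BTOP$ if $M$ is topological, and
let $\nu\colon M\to Y$ classify the stable normal bundle. For $\ell\geq2$,
write $c\colon M\to P_\ell(M)$ for the Postnikov section, and form the
homotopy pullbacks
$$\Ml=Y\times^h_{P_\ell(Y)}M,\qquad \Bl=Y\times^h_{P_\ell(Y)}P_\ell(M).$$
In each case the projection to $Y$ is a fibration, and $j$ denotes the other
projection. The map $c$ induces a map $p\colon\Ml\to\Bl$ over $Y$.

For a fibration $X\to Y$, let $\cL(X)$ be the space of lifts of $\nu$ to $X$,
and let $T(X)$ be the Thom spectrum. Its homotopy groups are the Lashof
bordism groups $\Omega_*(X)$. The Pontryagin--Thom collapse
$\rho\colon S^n\to T(M)$ gives a natural map
$$\cL(X)\to\OT(X),\qquad \hat f\mapsto T(\hat f)\circ\rho ,$$
which we call $\alpha$ for $X=\Ml$ and $\beta$ for $X=\Bl$. An element of
$\Omega_n(\Ml)$ has a degree over $M$ (see Section~\ref{sec:duality}), and
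$\wOT(\Ml)$ denotes the union of the components of degree one. The spaces of
self-equivalences are the following.
\begin{itemize}
\item $\cE(\Ml)\subseteq\cL(\Ml)$ consists of the lifts $\hat f$ such that
$j\hat f\colon M\to M$ is a homotopy equivalence and $\alpha(\hat f)$ has
degree one.
\item $\cE(\Bl)\subseteq\cL(\Bl)$ consists of the lifts $b$ such that
$jb\colon M\to P_\ell(M)$ is $(\ell+1)$-connected, and so induces a
self-equivalence of $P_\ell(M)$.
\item $\Eb(\Ml)$ and $\Eb(\Bl)$ are their subspaces of based maps. These are
the spaces studied in \cite[\S4]{HS}.
\end{itemize}
The identity of $M$ determines a point $\hatid\in\Eb(\Ml)$.

\subsection{Highly cartesian squares and braidings}
Let $q$ denote the map of bordism spaces induced by $p$, and let $[a]$ denote
the integer part of $a$.

\begin{thma}
Let $M$ be a closed, connected, smooth or topological manifold of dimension
$n\geq4$. Let $k\geq0$ and $\ell\geq[(n+k+1)/2]$.
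\begin{enumerate}[\upshape(i)]
\item The following square is homotopy $(k+1)$-cartesian.
$$\xymatrix@C+15pt{
\cE(\Ml)\ar[r]^-{p}\ar[d]_\alpha&\cE(\Bl)\ar[d]^\beta\\
\wOT(\Ml)\ar[r]^-{q}&\OT(\Bl)}$$
\item The square with $\Eb$ in place of $\cE$ is homotopy $(k+1)$-cartesian
if and only if
\begin{equation}\tag{$*$}\label{eq:star}
\pi_i(M)=0\quad\text{for }\ell<i\leq k+1.
\end{equation}
This condition is empty if $k<\ell$, and in particular if $k<n$.
\end{enumerate}
For topological manifolds, both parts also hold with the semi-simplicial
bordism spaces and vertical maps of \cite[\S6]{HS}.
\end{thma}

The main theorem of Hambleton and S\"ozer \cite[Theorem A]{HS} asserts that
the based square is $(k+1)$-cartesian for topological manifolds, without
condition \eqref{eq:star}. \emph{In that generality the assertion is false.}
Example~\ref{ex:sphere} shows this for $S^4$ by a count of ranks, independent
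of the rest of the paper. Part (ii) proves the assertion whenever it is true,
and part (i) recovers the full range once base points are dropped. A smooth
version of the square was anticipated in \cite[Remark 1.1]{HS}.

The braid is a formal consequence. In either square, with base points coming
from $\hatid$, put $\widetilde\cH_k=\pi_k(\hofib\alpha)$ and
$$\wOmega_{n+k}(\Ml)=\pi_k(\wOT(\Ml)),\qquad
\wOmega_{n+k+1}(\Bl,\Ml)=\pi_k(\hofib q).$$
For $k\geq1$ the last two are the usual absolute and relative bordism groups.

\begin{thmb}
For $M$, $k$ and $\ell$ as in Theorem A, there is a sign-commutative braid of
exact sequences (of pointed sets, if $k=0$):
\vskip.4cm
\begin{center}
\resizebox{.95\textwidth}{!}{$\xymatrix@!C@C-55pt{
\Omega_{n+k+1}(\Ml)\ar[dr]\ar@/^2pc/[rr]&&
\widetilde\cH_k\ar[dr]\ar@/^2pc/[rr]&&\pi_k(\cE(\Bl))\ar[dr]^{\beta}\\
&\Omega_{n+k+1}(\Bl)\ar[dr]\ar[ur]&&
\pi_k(\cE(\Ml))\ar[dr]^{\alpha}\ar[ur]&&\Omega_{n+k}(\Bl)\\
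\pi_{k+1}(\cE(\Bl))\ar[ur]\ar@/_2pc/[rr]&&
\wOmega_{n+k+1}(\Bl,\Ml)\ar[ur]\ar@/_2pc/[rr]&&
\wOmega_{n+k}(\Ml)\ar[ur]}$}
\end{center}
\vskip.7cm
If \eqref{eq:star} holds, there is such a braid with $\Eb$ in place of $\cE$.
\end{thmb}

\subsection{The method and earlier work}
The proof in \cite{HS} compares the \emph{vertical} homotopy fibres of the
square. Their homotopy groups are identified with bordism groups of manifolds
with boundary $S^k\times M$, which are then compared by surgery and
obstruction theory. The smooth braid requires a further comparison with the
topological one.

We compare the \emph{horizontal} fibres. The upper one is a space of sections
over $M$, and the lower one is a twisted homology theory of $\Bl$.
Stabilization turns sections into cohomology of $M$, duality turns this into
homology of $M$, and the reference map carries it to homology of $\Bl$. The
middle step is an equivalence and the other two are $(2\ell+1-n)$-connected.
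This is Proposition~\ref{prop:main}.

The first two steps are the method of Klein and Williams \cite[\S\S3--4]{KW}
in their homotopical approach to the intersection theory of Hatcher and Quinn
\cite{HQ}. They trace the stabilization of sections to Becker, Larmore and
Crabb. What we add is the application of this method to the square, the third
step, and the analysis of base points. The square and the range of dimensions
are due to Hambleton and S\"ozer, from whom we use only definitions.

\section{Topological preliminaries}\label{sec:prelim}

In this section we fix notation and record two cell-by-cell estimates.

\begin{convention}
We work in the $\infty$-categories of spaces and spectra, so diagrams commute
coherently and fibres are homotopy fibres. A spectrum is \emph{$r$-connected}
if $\pi_i=0$ for $i\leq r$. A map is \emph{$r$-connected} if all its fibres
are $(r-1)$-connected. A square is \emph{$r$-cartesian} if the map from its
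initial corner to the homotopy pullback is $r$-connected. Equivalently, all
the induced maps between horizontal fibres, or all those between vertical
fibres, are $r$-connected \cite[Proposition 3.3.18]{MV}.
\end{convention}

We use the following classical results.
\begin{itemize}
\item \emph{Freudenthal's theorem.} If $F$ is a based $\ell$-connected space,
then $F\to\Omega^\infty\Sigma^\infty F$ is $(2\ell+1)$-connected
\cite[Corollary 4.24]{Hatcher}.
\item \emph{Poincar\'e duality.} For every local system $A$ of abelian
groups, the map $\cap[M]\colon H^i(M;A)\to H_{n-i}(M;A^w)$ is an isomorphism.
Here $\bZ^w$ is the orientation system and $A^w=A\otimes\bZ^w$. In
particular $M$ has the homotopy type of an $n$-dimensional CW complex, by
\cite[Theorem E]{Wall65}.
\item \emph{The Pontryagin--Thom theorem.} The collapse gives an isomorphism
$\Omega_*(X)\cong\pi_*T(X)$, and likewise for pairs \cite{Lashof}. For
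$Y=BTOP$ this rests on topological transversality (\cite[Essay III]{KS},
\cite[Chapter 9]{FQ}). We need it only to translate into the language of
bordism.
\end{itemize}

A \emph{local system} $K$ of spaces or spectra on a space $Z$ is a functor
$z\mapsto K_z$ on the singular complex of $Z$. We use the same letter for its
pullbacks. A map $\xi\colon Z\to Y$ determines a local system $S^\xi$ of
sphere spectra of dimension zero, whose homotopy colimit is $T(Z)$ (see
\cite{ABGHR}). Put
$$\Gamma(Z;K)=\holim_{z\in Z}K_z,\qquad
T(Z;K)=\hocolim_{z\in Z}\,(S^\xi_z\wedge K_z),$$
the second for spectra only. On local systems of spectra, both functors
preserve fibre sequences. For Eilenberg--Mac\,Lane spectra they give
$$\pi_{-i}\Gamma(Z;HA)=H^i(Z;A),\qquad \pi_iT(Z;HA)=H_i(Z;A^w).$$
The fibres of a map $X\to Z$ form a local system $F$ with homotopy colimit
$X$, and $\Gamma(Z;F)$ is the space of sections. Computing the colimit over
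$X$ first along the fibres gives a natural equivalence
\begin{equation}\label{eq:fubini}
T(X)\simeq T(Z;\Sigma^\infty_+F).
\end{equation}

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $K$ is a local system of $r$-connected spaces or spectra on $M$,
then $\Gamma(M;K)$ is $(r-n)$-connected. Hence $\Gamma(M;-)$ takes pointwise
$r$-cartesian squares to $(r-n)$-cartesian squares.
\item If $K$ is a local system of $r$-connected spectra on $Z$, then $T(Z;K)$
is $r$-connected. If also $Z'\to Z$ is $d$-connected, then
$T(Z';K)\to T(Z;K)$ is $(r+d+1)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Build $M$ from cells of dimension $i\leq n$. The space of extensions of a
section over an $i$-cell is $(r-i)$-connected, which gives the first
statement. For the second, note that $\Gamma(M;-)$ preserves pullbacks, and
apply the first statement to the fibres of the map to the pullback.

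(b) Attaching an $i$-cell at $z$ changes $T(-;K)$ by a map whose cofibre is
the $(r+i)$-connected spectrum $\Sigma^iK_z$. Now build $Z$ from the empty
set using cells with $i\geq0$, or from $Z'$ using cells with $i\geq d+1$.
\end{proof}

\section{Fundamental classes and duality}\label{sec:duality}

The Hurewicz image of $\rho$ in $\pi_nT(M;H\bZ)=H_n(M;\bZ^w)$ is the
fundamental class $[M]$. We draw two consequences from Poincar\'e duality.

\subsection{Duality with coefficients in spectra}
For a local system $K$ of spectra, $\Gamma(M;K)$ is the spectrum of maps
$u\colon\bS\to K$ from the constant sphere spectrum. Since $T(M;\bS)=T(M)$,
there is a natural map
$$D\colon\Gamma(M;K)\to\Sigma^{-n}T(M;K),\qquad D(u)=T(M;u)\circ\rho.$$
The next lemma is well known (see Klein \cite{Klein} and May--Sigurdsson
\cite{MS}). We include a proof because we need this formula for the map.

\begin{lemma}\label{lem:duality}
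If $K$ is bounded below, then $D$ is an equivalence.
\end{lemma}

\begin{proof}
Let $C(K)$ be the cofibre of $D$. The functor $C$ preserves fibre sequences.
On a class $u\in H^i(M;A)$, viewed as a map $\bS\to\Sigma^iHA$, the formula
for $D$ is the cap product $u\cap[M]$. So $C(HA)\simeq0$ by Poincar\'e
duality, and by induction $C$ vanishes on every Postnikov section of $K$.
Therefore $C(K)\simeq C(\tau_{>r}K)$ for every $r$, where $\tau_{>r}K$ is the
pointwise $r$-connected cover. This spectrum is $(r-n)$-connected by
Lemma~\ref{lem:cells}, and $r$ is arbitrary.
\end{proof}

\subsection{Maps of degree one}
The orientation system of $Y$ is pulled back from $P_\ell(Y)$, so the two
projections of $\Ml$ induce canonically isomorphic systems $\bZ^w$. The
\emph{degree} is the composite
$$\pi_nT(\Ml)\to H_n(\Ml;\bZ^w)\xrightarrow{\ j_*\ }H_n(M;\bZ^w)
=\bZ\cdot[M].$$
Thus a lift $\hat f\in\cL(\Ml)$, with $f=j\hat f$, identifies $f^*\bZ^w$ with
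$\bZ^w$, and $\alpha(\hat f)$ has degree one exactly when $f_*[M]=[M]$. For
based lifts this says that $f$ preserves the local orientation, as required
in \cite{HS}. The following argument is standard (compare
\cite[Lemma 2.6]{HK} and \cite[\S7]{HS}).

\begin{lemma}\label{lem:degree}
Let $2\ell\geq n$. A lift $\hat f\in\cL(\Ml)$ lies in $\cE(\Ml)$ if and only
if $p\hat f\in\cE(\Bl)$ and $\alpha(\hat f)$ has degree one.
\end{lemma}

\begin{proof}
Since $jp\hat f=cf$, the conditions are necessary. Suppose that they hold.
Both $c$ and $cf$ are $(\ell+1)$-connected. So $f$ induces an isomorphism on
$\pi_1$, and on $H_i$ and $H^i$ with all local coefficients for $i\leq\ell$.
If $i>\ell$ then $n-i\leq\ell$, and the formula
$$f_*(f^*u\cap[M])=u\cap[M],\qquad u\in H^{n-i}(M;A),$$
shows that $f_*$ is an isomorphism on $H_i$ as well. Taking coefficients in
$\bZ\pi_1(M)$, we conclude by Whitehead's theorem that $f$ is a homotopy
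equivalence.
\end{proof}

\section{Bordism and the square}\label{sec:square}

Let $p\colon X\to B$ be any map of fibrations over $Y$, and let $F$ be its
local system of fibres. For $b\in\cL(B)$, consider the map of horizontal
fibres
$$\xymatrix{
\Gamma_b\ar[r]\ar[d]_{\varphi_b}&\cL(X)\ar[r]\ar[d]&\cL(B)\ar[d]\\
\Phi_b\ar[r]&\OT(X)\ar[r]&\OT(B)}$$
over $b$ and $T(b)\circ\rho$. The space $\Gamma_b$ consists of the lifts of
$b$ through $p$. In other words $\Gamma_b=\Gamma(M;F)$, where $F$ is pulled
back along $b$.

\subsection{The horizontal fibres}
The next result is the main step. We do not assume that $\Gamma_b$ is
non-empty.

\begin{proposition}\label{prop:main}
Let $2\ell\geq n$. If the fibres of $p$ are $\ell$-connected and the map
$b\colon M\to B$ is $\ell$-connected, then $\varphi_b$ is
$(2\ell+1-n)$-connected.
\end{proposition}

\begin{proof}
Let $E\to M$ be the homotopy pullback of $p$ along $b$. By \eqref{eq:fubini}
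we have $T(E)\simeq T(M;\Sigma^\infty_+F)$ and
$T(X)\simeq T(B;\Sigma^\infty_+F)$. So the map $F\to *$ induces a commutative
diagram
\begin{equation}\label{eq:three}
\vcenter{\xymatrix@C-4pt{
\Gamma(M;F)\ar[r]\ar[d]&
\Omega^\infty\Gamma(M;\Sigma^\infty_+F)\ar[r]^-{D}\ar[d]&
\OT(E)\ar[r]\ar[d]&\OT(X)\ar[d]\\
{*}\ar[r]^-{1}&\Omega^\infty\Gamma(M;\bS)\ar[r]^-{D}&
\OT(M)\ar[r]^-{b_*}&\OT(B).}}
\end{equation}
Along the top row, a section $s\colon M\to E$ goes first to
$\Sigma^\infty_+s\colon\bS\to\Sigma^\infty_+F$, then to $T(s)\circ\rho$, and
finally to $T(\hat f)\circ\rho$, where $\hat f\colon M\to E\to X$ is the
corresponding lift. Hence $\varphi_b$ is the map of vertical fibres in the
outer rectangle. It suffices to show that each of the three squares is
$(2\ell+1-n)$-cartesian.

\nr{Step 1: Stabilization.} The left square is obtained by applying
$\Gamma(M;-)$ to the squares
$$\xymatrix@R-6pt{F_x\ar[r]\ar[d]&\Omega^\infty\Sigma^\infty_+F_x\ar[d]\\
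{*}\ar[r]^-1&\Omega^\infty\bS.}$$
Fix $x\in M$. A choice of point in $F_x$ splits $\Sigma^\infty_+F_x$ as
$\Sigma^\infty F_x\times\bS$, and identifies the map of vertical fibres with
$F_x\to\Omega^\infty\Sigma^\infty F_x$. By Freudenthal's theorem the square
is $(2\ell+1)$-cartesian. Now apply Lemma~\ref{lem:cells}(a).

\nr{Step 2: Duality.} The middle square is cartesian, because both maps $D$
are equivalences by Lemma~\ref{lem:duality}.

\nr{Step 3: Change of base.} Define a local system of spectra on $B$ by
\begin{equation}\label{eq:K}
K=\hofib(\Sigma^\infty_+F\to\bS).
\end{equation}
Each $K_z\simeq\Sigma^\infty F_z$ is $\ell$-connected. The right square is
obtained by applying $\Omega^{\infty+n}$ to a square of spectra whose map of
vertical fibres is $b_*\colon T(M;K)\to T(B;K)$. This map is
$(2\ell+1)$-connected by Lemma~\ref{lem:cells}(b). So the square of spectra
is $(2\ell+1)$-cartesian, and the right square is $(2\ell+1-n)$-cartesian.
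\end{proof}

\subsection{Semi-simplicial models}
This subsection is needed only for the last sentence of Theorem A. For
$Y=BTOP$, the bordism space used in \cite[\S6]{HS} is the Kan semi-simplicial
set $\Mock(X)$ of mock bundles \cite{BRS}. Its $d$-simplices are
$(n+d)$-manifolds over $\Delta^d$ with an $X$-structure, and a (collared)
singular simplex $u\colon\Delta^d\to\cL(X)$ is sent to
$(\Delta^d\times M,u)$. Let $\varphi'_b\colon\Gamma_b\to\Phi'_b$ be the
resulting map of horizontal fibres.

\begin{lemma}\label{lem:models}
The space $\Phi'_b$ is empty if and only if $\Phi_b$ is empty. For every
$s\in\Gamma_b$ and $i\geq0$, there is a bijection
$\pi_i(\Phi'_b,\varphi'_b(s))\cong\pi_i(\Phi_b,\varphi_b(s))$ which carries
$(\varphi'_b)_*$ to $(\varphi_b)_*$. In particular,
Proposition~\ref{prop:main} holds for $\varphi'_b$.
\end{lemma}

\begin{proof}
Each fibre is non-empty exactly when $[M,b]$ lies in the image of
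$\Omega_n(X)\to\Omega_n(B)$.

In each model, $\pi_i$ of the fibre is the relative $\pi_{i+1}$ of the pair
of bordism spaces. Any map from $(D^{i+1},S^i)$ to this pair, based or not,
has a \emph{class}. For $\Mock$, this is the total space of the mock bundle,
in $\Omega_{n+i+1}(B,X)$. For Thom spectra, it is the adjoint map of
cofibres, in $\pi_{n+i+1}(T(B)/T(X))$. At the base point zero (the empty
manifold), taking the class is the usual identification of the relative
$\pi_{i+1}$ with this group. It is then a bijection at any other base point
$y$ as well. Indeed, adding $y$ is a self-equivalence of the pair, and it
does not change classes because the constant map at $y$ has class zero.

Represent an element of $\pi_i(\Gamma_b,s)$ by
$u\colon(D^{i+1},S^i)\to(\cL(B),\cL(X))$. Its image under $\varphi'_b$ has
class $[D^{i+1}\times M,u]$. Its image under $\varphi_b$ has as class the
Pontryagin--Thom construction on the same manifold, since the collapse map of
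$D^{i+1}\times M$ is $D^{i+1}_+\wedge\rho$. So the relative Pontryagin--Thom
isomorphism is the required bijection.
\end{proof}

\section{The proof of Theorem A}\label{sec:proofA}

We take $X=\Ml$ and $B=\Bl$. The hypothesis on $\ell$ says that
$2\ell\geq n+k$, or equivalently $2\ell+1-n\geq k+1$. Note that $k<n$ then
forces $k<\ell$.

The map $p$ is a homotopy pullback of $c$. Its fibres are therefore
$\ell$-connected, with $\pi_i(F_z)\cong\pi_i(M)$ for $i>\ell$. The map
$j\colon\Bl\to P_\ell(M)$ is a homotopy pullback of $Y\to P_\ell(Y)$, so it
induces isomorphisms on $\pi_i$ for $i\leq\ell$. Hence so does every
$b\in\cE(\Bl)$. Proposition~\ref{prop:main} now shows that
$$\varphi_b\colon\Gamma_b\to\Phi_b\quad
\text{is $(k+1)$-connected for every }b\in\cE(\Bl).$$

\nr{The unbased square.} Its lower horizontal fibre is the union
$\widehat\Phi_b\subseteq\Phi_b$ of the components of degree one. By
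Lemma~\ref{lem:degree}, its upper horizontal fibre is
$\varphi_b^{-1}(\widehat\Phi_b)$. A $(k+1)$-connected map remains so over any
union of components of its target. This proves part (i).

\nr{The based square: sufficiency of \eqref{eq:star}.} Let $b\in\Eb(\Bl)$,
and let $F_0$ be the fibre of $p$ over the base point. Evaluation at $x_0$
gives a fibre sequence
\begin{equation}\label{eq:ev}
\Gamma_b^\bullet\xrightarrow{\ \iota\ }\Gamma_b\xrightarrow{\ \ev\ }F_0,
\end{equation}
where $\Gamma^\bullet_b$ is the space of based lifts of $b$. By
Lemma~\ref{lem:degree} again, the map of horizontal fibres in the based
square is the restriction of $\varphi_b\iota$ over $\widehat\Phi_b$.
Condition \eqref{eq:star} says that $F_0$ is $(k+1)$-connected. Then $\iota$
is $(k+1)$-connected, and so is $\varphi_b\iota$.

\nr{The based square: necessity of \eqref{eq:star}.} Suppose that the based
square is $(k+1)$-cartesian and that \eqref{eq:star} fails. Let $m$ be the
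least integer with $\pi_m(F_0)\neq0$, so that $\ell<m\leq k+1$. Then
$\ell\leq k\leq2\ell-n$, which gives $n\leq\ell$. Take $b=p\circ\hatid$, and
base all homotopy groups at $\hatid$ and its images. We first claim that
\begin{equation}\label{eq:claim}
\text{if $u\in\pi_m(\Gamma_b)$ and $(\varphi_b)_*u=0$, then $\ev_*u=0$.}
\end{equation}
The local system $K$ of \eqref{eq:K} is pointwise $(m-1)$-connected. Put
$A=\pi_m(K)$, so that $A_z\cong\pi_m(F_z)$ by Freudenthal's theorem.
Subtracting the images of $\hatid$ in \eqref{eq:three} identifies
$(\varphi_b)_*$ with the top row of the commutative diagram
$$\xymatrix@C-6pt{
\pi_m(\Gamma_b)\ar[r]&\pi_m\Gamma(M;K)\ar[r]^-D\ar[d]&
\pi_{m+n}T(M;K)\ar[r]^-{b_*}\ar[d]&\pi_{m+n}T(\Bl;K)\ar[d]\\
&H^0(M;A)\ar[r]^-{\cong}&H_n(M;A^w)\ar[r]^-{b_*}&H_n(\Bl;A^w),}$$
whose vertical maps come from the truncation $K\to\Sigma^mHA$. The lower map
$b_*$ is injective: the coefficients are pulled back along $j$, and $jb=c$ is
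an isomorphism on $H_n$ because $n\leq\ell$. So $u$ maps to zero in
$H^0(M;A)$. The value of this image at $x_0$ is $\ev_*u$, which proves
\eqref{eq:claim}.

By assumption $\varphi_b\iota$ is injective on $\pi_{m-1}$ and surjective on
$\pi_m$. The first property and \eqref{eq:ev} show that each
$a\in\pi_m(F_0)$ equals $\ev_*u$ for some $u\in\pi_m(\Gamma_b)$. The second
gives $v\in\pi_m(\Gamma_b^\bullet)$ with $(\varphi_b)_*(u-\iota_*v)=0$. Then
$a=\ev_*(u-\iota_*v)=0$ by \eqref{eq:claim}. This contradicts the choice of
$m$, and proves part (ii).

\medskip
The only properties of $\varphi_b$ used above are its connectivity and
\eqref{eq:claim}. By Lemma~\ref{lem:models} both hold for $\varphi'_b$, so
the same proof applies to the semi-simplicial square. \qed

\section{The proof of Theorem B}

Let $P$ be the homotopy pullback of $q$ and $\beta$. In the cartesian square
with initial corner $P$, parallel maps have the same fibre. Its four long
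exact sequences therefore form the displayed braid, with $P$ in place of
$\cE(\Ml)$. The sign occurs because the two resulting maps from the loop
space of $\OT(\Bl)$ to $P$ differ by reversal of loops. By Theorem A the map
$\cE(\Ml)\to P$ is $(k+1)$-connected. So it induces bijections on $\pi_k$ of
these spaces and on $\pi_k$ of their fibres over $\wOT(\Ml)$, and we may
substitute in the braid. Under \eqref{eq:star}, the same argument applies to
$\Eb$. \qed

\section{An example and further remarks}

The need for a condition in the based case can be seen without any of the
preceding arguments.

\begin{example}\label{ex:sphere}
Let $M=S^4$, $k=7$ and $\ell=6=[(4+7+1)/2]$, and let $G$ be the $6$-connected
cover of $Y$. Since $\nu$ is null-homotopic, we have
$$M\la6\ra\simeq S^4\times G,\qquad B\la6\ra\simeq P_6(S^4)\times G$$
over $Y$. The space of based lifts of $\nu$ to $G$ is $\Omega^5P_6(Y)$, which
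has no homotopy above degree one. Hence
$$\pi_7(\Eb(M\la6\ra))\cong\pi_{11}(S^4)\ \text{ is finite},\qquad
\pi_8(\Eb(B\la6\ra))=0.$$
We have $H^*(G;\bQ)=\bQ[p_2,p_3,\dots]$ and $H^*(P_6(S^4);\bQ)=\bQ[x]$, where
$|p_i|=4i$ and $|x|=4$. In degree $12$, the rational cohomology of $M\la6\ra$
has basis $\{p_3,xp_2\}$, and that of $B\la6\ra$ has basis
$\{p_3,xp_2,x^3\}$. So $\Omega_{12}(M\la6\ra)$ has rank $2$ and
$\Omega_{12}(B\la6\ra)$ has rank $3$. For the homotopy pullback $P$ of the
based square, the exact sequence
$$\pi_8(\Eb(B\la6\ra))\oplus\Omega_{12}(M\la6\ra)\to
\Omega_{12}(B\la6\ra)\to\pi_7(P)$$
shows that $\pi_7(P)$ is infinite. Thus no square with these four corners is
$7$-cartesian, whatever its maps, although \cite[Theorem A]{HS} asserts that
there is an $8$-cartesian one. The based braid fails too, since the sequence
$$\pi_8(\Eb(B\la6\ra))\to\Omega_{12}(B\la6\ra,M\la6\ra)\to
\pi_7(\Eb(M\la6\ra))$$
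has finite ends and an infinite middle term.
\end{example}

\begin{remark}
The discrepancy arises in the proof of \cite[Proposition 7.2]{HS}. There a
map to $\Bl$ from a manifold with boundary $S^k\times M$ is lifted to $\Ml$
relative to $D^k_-\times M$. The lift need not be constant on
$D^k_+\times\{x_0\}$, where it defines an element of $\pi_k(F_0)$. In the
next degree one meets an element of $\pi_{k+1}(F_0)$. These groups vanish if
$k<\ell$. In particular the case $k=0$, which contains the Hambleton--Kreck
braid, is unaffected.
\end{remark}

\begin{remark}
For Thom spectra, the proof of Theorem A uses only that $M$ satisfies
Poincar\'e duality and that $\rho$ carries its fundamental class. So parts
(i) and (ii) also hold for a connected finite Poincar\'e complex of dimension
$n\geq4$, with $Y$ the classifying space for stable spherical fibrations and
$\nu$ the Spivak fibration.
\end{remark}

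\end{document}
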